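\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\im}{im}

\title{LLT cumulants of unicellular Young diagrams,\\ Foata's map and Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kowalski's expansion of the LLT cumulant of $n$ single
cells over Cayley trees and parking functions. It uses one rearrangement of words,
due to Foata, and the binomial theorem. The same argument gives the Schur
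coefficients explicitly.
\end{abstract}

\section{Introduction}

The \emph{LLT polynomials} of Lascoux, Leclerc and Thibon \cite{LLT} are
$q$-analogues of products of skew Schur functions. For $n$ single cells of equal
content, the LLT polynomial is the inversion enumerator of words,
\[
H_n=\sum_{w\in\PP^n}q^{\inv(w)}x^w,\qquad H_0=1.
\]
Here $\PP=\{1,2,\dots\}$, $x^w=x_{w_1}\cdots x_{w_n}$, and $\inv(w)$ counts the
pairs $i<j$ with $w_i>w_j$. This note concerns the corresponding
\emph{LLT cumulants} $\ka_n$, written $\ka_{D_n}$ in \cite{Kow20}. They are defined
by the equations
\begin{equation}\label{eq:def}
H_n=\sum_{\mathcal B\in\Part(n)}(q-1)^{n-|\mathcal B|}\prod_{B\in\mathcal B}\ka_{|B|}
\qquad(n\ge1),
\end{equation}
where $\Part(n)$ is the set of set partitions of $[n]=\{1,\dots,n\}$.

\subsection{Connections to connected graphs}

Expand $q^{\inv(w)}=(1+(q-1))^{\inv(w)}$ over sets of inversions, and view each set
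as a graph on $[n]$. Grouping by connected components and comparing with
\eqref{eq:def} gives
\[
\ka_n=\sum_{w\in\PP^n}x^w\sum_G(q-1)^{e(G)-n+1},
\]
where $G$ runs over the connected graphs on $[n]$ whose edges are inversions of $w$;
see \cite{DK}.

Connected subgraphs of the complete graph are classically counted by graph search
\cite{GS,Spencer}. There the current vertex may be joined to any subset of the $m$
undiscovered vertices. In our setting it may be joined only to those that form an
inversion with it, and their number depends on $w$. We shall remove this dependence
by rearranging the undiscovered letters.

\subsection{Connections to Macdonald polynomials}

The function $H_n$ is also the modified Macdonald polynomial of the row $(n)$
\cite{HHL}. Thus $\ka_n$ is the Macdonald cumulant of the partitions
$(1),\dots,(1)$, and a conjecture of Do\l\k{e}ga \cite{Dol} predicts that it is
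Schur positive. Kowalski \cite{Kow20} derived this case from the Schur positivity of
LLT polynomials \cite{GH} and the following formula.

\begin{thm}[Kowalski]\label{thm:main}
For every $n\ge1$,
\[
\ka_n=\sum_{T}\LLT(\nu(T))=\sum_{f\in PF_{n-1}}\LLT(\mu(f)),
\]
where $T$ ranges over the trees on $[n]$ and $PF_{n-1}$ is the set of parking
functions on $n-1$ cars. The sequences of vertical strips $\nu(T)$ and $\mu(f)$ are
recalled in Sections~\ref{sec:trees} and~\ref{sec:search}.
\end{thm}

We know of two earlier proofs. Kowalski \cite{Kow20} (see also \cite{Kow23}) lowers
the full Dyck path column by column, by repeated use of two Schr\"oder path relations
of Alexandersson and Sulzgruber \cite{AS}. He then collects the coefficients and
matches them with a count of labelled forests. Haglund and Tewari
\cite[Theorem~1.3 and (1.1)]{HT} prove a more general formula, for rows of arbitrary
lengths. They express the cumulants through commuting derivations, compute the action
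of these on an auxiliary family of symmetric functions, and expand that family over
plane trees.

The proof below needs no path relations, no enumeration of forests and no
derivations. We run a breadth-first search and, at each step, apply one step of
Foata's transformation \cite{Foata} to the undiscovered letters. Afterwards the
current letter contributes either $1$ or $q^m$ against them, and the binomial
expansion of $q^m$ chooses its children. The trees thus appear with their labels,
and their generating function satisfies the recursion that defines $\ka_n$.

The ingredients are not new. The order in which we treat the cells, and the use of a
binomial expansion, come from Kowalski's proof. Lemma~\ref{lem:foata} is Foata's, and
its generating function form is equivalent to \cite[Lemma~2.1]{HT}, which is obtained
there from $q$-multinomial coefficients and used in the tree expansion. Our
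contribution is the direct passage from this lemma to Theorem~\ref{thm:main}.

A variant of the argument proves Schur positivity without appeal to \cite{GH}. For a
standard Young tableau $Q$, let $\Des(Q)$ be the set of $i$ such that $i+1$ lies in a
higher row than $i$ (in French notation).

\begin{thm}\label{thm:schur}
For every $n\ge1$,
\[
\ka_n=\sum_{Q}s_{\sh(Q)}\sum_{\substack{f\in PF_{n-1}\\ \im f\subseteq\Des(Q)}}
\ \prod_{i\in\Des(Q)}q^{|f^{-1}([i-1])|-(i-1)},
\]
where $Q$ ranges over the standard Young tableaux with $n$ cells.
\end{thm}

For instance,
$\ka_4=s_{31}+(q+3)s_{22}+(q^2+4q+6)s_{211}+(q^3+3q^2+6q+6)s_{1111}$.
We have not seen Theorem~\ref{thm:schur} elsewhere. A different formula for these
coefficients is stated in \cite[Theorem~38]{DK}, but \cite[Remark~7.5]{HT} shows that
it fails for $s_{22}$.

\section{LLT polynomials and words}

We follow the conventions of \cite{HHL,Kow20}, and need only sequences of $\ell$ skew
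shapes that are single columns. A cell in column $x$ and row $y$ of the $r$-th shape
has \emph{content} $c=x-y$ and \emph{shifted content} $\tilde c=\ell c+r$. A cell
$\alpha$ \emph{attacks} a cell $\beta$ if $0<\tilde c(\beta)-\tilde c(\alpha)<\ell$.
The LLT polynomial is the sum over all fillings by positive integers in which each
entry is larger than the entry directly below it. A filling contributes $x_a$ for
each entry $a$, and $q$ for each cell that attacks a cell with a smaller entry,
counted once per such pair.

Separating the block that contains $1$ in \eqref{eq:def} gives
\begin{equation}\label{eq:rec}
H_n=\sum_{1\in B\subseteq[n]}(q-1)^{|B|-1}\,\ka_{|B|}\,H_{n-|B|}\qquad(n\ge1).
\end{equation}
The term $B=[n]$ is $(q-1)^{n-1}\ka_n$, so these equations determine
$\ka_1,\ka_2,\dots$ recursively.

\subsection{A word relation}

Let $N_a(u)$ be the number of letters of a word $u$ that are smaller than $a$. Let
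$\chi(A)$ be $1$ if the statement $A$ holds and $0$ otherwise.

\begin{lem}[Foata \cite{Foata}]\label{lem:foata}
Let $a,m\ge1$. There is a bijection $\gamma_a$ of $\PP^m$, which only rearranges
letters, such that for every $z\in\PP^m$ and every word $u$,
\[
\inv\bigl(a\,u\,\gamma_a(z)\bigr)=N_a(u)+\inv(uz)+m\,\chi(a>z_1).
\]
\end{lem}

\begin{proof}
Call a letter \emph{small} if it is less than $a$, and \emph{large} otherwise. Cut
$z$ before every letter of the same kind as $z_1$, and move the first letter of each
piece to the end of that piece. The result is $\gamma_a(z)$. For example,
$\gamma_3(243|1|25)=432|1|52$. The pieces are recovered by cutting $\gamma_a(z)$
after every letter of the same kind as its last letter, so $\gamma_a$ is bijective.

The moved letters pass only letters of the other kind, and each of those is passed
exactly once. Hence $\inv(uz)$ increases by $m-N_a(z)$ if $z_1$ is small, and
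decreases by $N_a(z)$ if $z_1$ is large. Putting $a$ in front adds $N_a(u)+N_a(z)$
inversions.
\end{proof}

\subsection{Diagrams attached to trees}\label{sec:trees}

Let $T$ be a tree on a set of positive integers containing $1$. Root it at $1$ and
draw the children of each vertex in increasing order from left to right. The edges
from vertices to their first children split the vertex set into downward paths, one
ending at each leaf. List these paths in the left-to-right order of their leaves,
which is the order in which depth-first search meets them. Turn each path into a
column, with each parent directly above its child. Place the columns so that content
equals depth, up to a common additive constant. This sequence of columns is $\nu(T)$.

\section{Breadth-first search and parking functions}\label{sec:search}

\begin{definition}
A \emph{search} in $[n]$ is a sequence $\sigma=(S_1,\dots,S_k)$, $k\ge0$, of pairwise
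disjoint subsets of $\{2,\dots,n\}$ such that the numbers
\[
h_i=1+|S_1|+\dots+|S_i|
\]
satisfy $h_i>i$ for $0\le i<k$. Its set of \emph{discovered} vertices is
$B(\sigma)=\{1\}\cup S_1\cup\dots\cup S_k$. Note that $k\le h_k\le n$. The search is
\emph{finished} if $h_k=k$.
\end{definition}

An unfinished search can be extended by any subset $S_{k+1}$ of
$[n]\setminus B(\sigma)$, and a finished search cannot be extended.

Finished searches are the classical breadth-first codes of trees and parking
functions (see, e.g., \cite{CM}). Given one, let $v_1,\dots,v_k$ consist of $1$,
followed by the elements of $S_1$, then those of $S_2$, and so on, each set in
increasing order. Declare $S_i$ to be the set of children of $v_i$. Since
$i\le h_{i-1}$, every vertex precedes its children, and we obtain a tree $T_\sigma$ on
$B(\sigma)$. The list $v_1,\dots,v_k$ reads $T_\sigma$ level by level from left to
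right. Reading any tree in this order recovers its search. So
$\sigma\mapsto T_\sigma$ is a bijection onto the trees whose vertex set $B$ satisfies
$1\in B\subseteq[n]$.

A \emph{parking function} on the cars $2,\dots,n$ is a map
$f\colon\{2,\dots,n\}\to[n-1]$ with $|f^{-1}([i])|\ge i$ for all $i\le n-1$. For
$S_i=f^{-1}(i)$ this condition reads $h_i>i$. Parking functions are therefore the
same as finished searches of length $n$. The Schr\"oder path $P_f$ is obtained from
the path
\begin{equation}\label{eq:path}
\mathtt{n}\,\mathtt{e}\,\mathtt{n}^{|S_1|}\,\mathtt{e}\,\mathtt{n}^{|S_2|}\cdots
\mathtt{e}\,\mathtt{n}^{|S_{n-1}|}\,\mathtt{e}
\end{equation}
of north and east steps by replacing each $\mathtt{en}$ with a diagonal step. Let
$(i,j)$ denote the unit box with upper right corner $(i,j)$. The sequence $\mu(f)$
has cells $1,\dots,n$. Cell $i$ is directly above cell $j$ when $P_f$ crosses the box
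$(i,j)$ diagonally, and it attacks cell $j$ when $i<j$ and that box lies below $P_f$.

\subsection{The weight of a search}

For a search $\sigma$ of length $k$ and a word $w$ of length at least $h_k$, put
\begin{equation}\label{eq:weight}
\varphi_\sigma(w)=\prod_{i=1}^k q^{N_{w_i}(w_{i+1}\cdots w_{h_{i-1}})}\,
\chi\bigl(S_i=\emptyset\text{ or }w_i>w_{h_{i-1}+1}\bigr).
\end{equation}
This depends only on the first $h_k$ letters of $w$. The next lemma restates the
definitions of $\nu$ and $\mu$ in these terms.

\begin{lem}\label{lem:weight}
If $\sigma$ is a finished search of length $k$, then
$\LLT(\nu(T_\sigma))=\sum_{w\in\PP^k}\varphi_\sigma(w)x^w$. If $k=n$ and $f$ is the
corresponding parking function, this also equals $\LLT(\mu(f))$.
\end{lem}

\begin{proof}
Let $w_i$ be the entry in the cell of $v_i$. This cell has a cell below it exactly
when $S_i\ne\emptyset$, namely that of the first child $v_{h_{i-1}+1}$. It remains to
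show that $v_i$ attacks $v_j$ exactly when $i<j\le h_{i-1}$.

The columns are ordered by their leaves, so within a level they occur from left to
right. Hence shifted contents increase along $v_1,\dots,v_k$. For $i<j$, the cell
$v_i$ attacks $v_j$ if and only if $v_j$ is on the same level, or is on the next level
and in an earlier column. The second case occurs exactly when the parent of $v_j$ is
on the level of $v_i$ and strictly to its left. Together the two cases say that the
parent of $v_j$ is one of $v_1,\dots,v_{i-1}$, that is, $j\le h_{i-1}$.

Finally, the $i$-th east step of \eqref{eq:path} is at height $h_{i-1}$, and is
followed by a north step exactly when $S_i\ne\emptyset$. So $\mu(f)$ has the same
attacking pairs and the same vertically adjacent pairs.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
The two sums in the theorem agree term by term, by Lemma~\ref{lem:weight}. Call their
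common value $t_n$. We show that the $t_n$ satisfy \eqref{eq:rec}.

Fix $n$. For a search $\sigma$ of length $k$ in $[n]$, set
\[
W(\sigma)=\sum_{w\in\PP^n}\varphi_\sigma(w)\,q^{\inv(w_{k+1}\cdots w_n)}\,x^w .
\]
For the empty search this is $H_n$. For a finished search the first $k$ letters and
the last $n-k$ letters are summed independently, so
$W(\sigma)=\LLT(\nu(T_\sigma))\,H_{n-k}$. For an unfinished search we claim that
\begin{equation}\label{eq:step}
W(\sigma)=\sum_{S\subseteq U}(q-1)^{|S|}\,W(\sigma,S),
\qquad\text{where }U=[n]\setminus B(\sigma).
\end{equation}

Let $m=|U|=n-h_k$, and write $w_{k+1}\cdots w_n=a\,u\,z$, where $a$ is a letter and
$z$ has length $m$. If $m=0$, the claim follows from $\inv(au)=N_a(u)+\inv(u)$.
Otherwise, substitute $\gamma_a(z)$ for $z$ in the sum defining $W(\sigma)$. This
changes neither $x^w$ nor the first $h_k$ letters, so it preserves
$\varphi_\sigma(w)$. By Lemma~\ref{lem:foata}, it replaces $q^{\inv(auz)}$ with
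\[
q^{N_a(u)}\,q^{\inv(uz)}\,q^{m\chi(a>z_1)}.
\]
By the binomial theorem,
\begin{equation}\label{eq:binom}
q^{m\chi(a>z_1)}=\sum_{S\subseteq U}(q-1)^{|S|}\,
\chi(S=\emptyset\text{ or }a>z_1).
\end{equation}
Now $q^{N_a(u)}\chi(S=\emptyset\text{ or }a>z_1)$ is the factor $i=k+1$ of
\eqref{eq:weight} for the search $(\sigma,S)$, and $uz=w_{k+2}\cdots w_n$. This
proves \eqref{eq:step}.

Start from the empty search and apply \eqref{eq:step} until all searches are
finished, which takes at most $n$ rounds. Each finished search occurs once, with one
factor $q-1$ for each discovered vertex other than $1$. Therefore
\[
H_n=\sum_{\sigma\text{ finished}}(q-1)^{|B(\sigma)|-1}\LLT(\nu(T_\sigma))\,H_{n-|B(\sigma)|}
=\sum_{1\in B\subseteq[n]}(q-1)^{|B|-1}\,t_{|B|}\,H_{n-|B|},
\]
since $\nu(T)$ depends only on the relative order of the labels. This is
\eqref{eq:rec}, so $t_n=\ka_n$ for all $n$.
\end{proof}

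\section{Proof of Theorem~\ref{thm:schur}}

\begin{proof}
For $w\in\PP^m$ let $\Des(w)=\{i<m:w_i>w_{i+1}\}$ and
$\comaj(w)=\sum_{i\in\Des(w)}(m-i)$. Define $\Phi(a)=a$ on letters and
$\Phi(az)=a\,\gamma_a(\Phi(z))$ on longer words. This bijection rearranges letters
and keeps the first one. By Lemma~\ref{lem:foata} and induction,
$\inv(\Phi(w))=\comaj(w)$. This is Foata's proof of MacMahon's identity
$H_m=\sum_{w\in\PP^m}q^{\comaj(w)}x^w$.

For a search $\sigma$ of length $k$ in $[n]$, set
\begin{gather*}
\psi_\sigma(w)=\prod_{i=1}^kq^{(h_{i-1}-i)\chi(i\in\Des(w))}\,
\chi\bigl(S_i=\emptyset\text{ or }i\in\Des(w)\bigr),\\
W'(\sigma)=\sum_{w\in\PP^n}\psi_\sigma(w)\,q^{\comaj(w_{k+1}\cdots w_n)}\,x^w .
\end{gather*}
For the empty search, $W'=H_n$. If $\sigma$ is finished, then $h_{k-1}=k$ and
$S_k=\emptyset$, so the last factor of $\psi_\sigma$ is $1$. Thus $\psi_\sigma$
depends only on $w_1\cdots w_k$, and
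$W'(\sigma)=H_{n-k}\sum_{w\in\PP^k}\psi_\sigma(w)x^w$. If $\sigma$ is unfinished, put
$d=\chi(k+1\in\Des(w))$ and $U=[n]\setminus B(\sigma)$. Then
\[
\comaj(w_{k+1}\cdots w_n)=(h_k-k-1)\,d+|U|\,d+\comaj(w_{k+2}\cdots w_n).
\]
Expanding $q^{|U|d}$ as in \eqref{eq:binom} shows that $W'$ satisfies
\eqref{eq:step}. The last paragraph of Section~\ref{sec:proof} now applies with $W'$
in place of $W$, because $\psi_\sigma$ depends only on the sizes of the sets $S_i$.
It gives $\ka_n=\sum_\sigma\sum_{w\in\PP^n}\psi_\sigma(w)x^w$, summed over the
finished searches of length $n$. In terms of parking functions,
\[
\ka_n=\sum_{w\in\PP^n}x^w
\sum_{\substack{f\in PF_{n-1}\\ \im f\subseteq\Des(w)}}
\ \prod_{i\in\Des(w)}q^{|f^{-1}([i-1])|-(i-1)} .
\]
The inner sum depends only on $\Des(w)$. The RSK correspondence is a bijection from
words $w$ to pairs $(P,Q)$ of tableaux of the same shape, with $P$ semistandard and
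$Q$ standard, such that $x^w=x^P$ and $\Des(w)=\Des(Q)$
\cite[Sections~7.11 and~7.23]{Stanley}. Summing over $P$ for fixed $Q$ produces
$s_{\sh(Q)}$, and the theorem follows.
\end{proof}

\end{document}
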